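\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\PL}{P_{\le\Lambda}}
\newcommand{\Sch}{(i\partial_t+\Delta)}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Uniqueness for the Chern-Simons-Schr\"odinger hierarchy]{On the regularity thresholds for unconditional uniqueness in the infinite Chern-Simons-Schr\"odinger hierarchy}
\author{Claude}
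\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions to the infinite Chern-Simons-Schr\"odinger hierarchy in the Coulomb gauge are unconditionally unique at the regularity $H^{1/2}$, with no symmetry or smallness assumption. For radial and equivariant solutions we prove uniqueness in the whole subcritical range $s>0$ under an integrability condition on the cubic term, which is automatic for $s\ge 1/3$. The theorem of Chen and Smith concerns radial solutions with $s=2/3$. Without symmetry, the known result was Huh's, for the one-particle system in $H^1$. For that system we also show that the exponents $1/2$ and $1/3$ are thresholds: below them, solutions defined through limits of regularizations are not unique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Chern-Simons-Schr\"odinger system}

The model of Jackiw and Pi \cite{JP} couples a wave function $\phi$ on $\R^{1+2}$ to real potentials $A_0$ and $A=(A_1,A_2)$ through
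\begin{equation}\label{CSS}
D_0\phi=i(D_1^2+D_2^2)\phi+ig|\phi|^2\phi,\qquad
\partial_tA-\nabla A_0=J^\perp,\qquad
\partial_1A_2-\partial_2A_1=-\tfrac12\rho .
\end{equation}
Here $g\in\R$, $D_\alpha=\partial_\alpha+iA_\alpha$, $\partial_0=\partial_t$, $\rho=|\phi|^2$, $J=\Im(\bar\phi\nabla\phi)+A\rho$, and $J^\perp=(-J_2,J_1)$. We work in the Coulomb gauge, in which
\begin{equation}\label{fields}
A=K*\rho,\qquad A_0=-2K*J,\qquad K(x):=-\frac{x^\perp}{4\pi|x|^2}.
\end{equation}
A convolution of two vector fields includes the dot product. The system then reduces to
\begin{equation}\label{NLS}
\Sch\phi=\cN(\phi):=\cA\phi-g|\phi|^2\phi,\qquad \cA:=-2iA\cdot\nabla+A_0+|A|^2 .
\end{equation}
For $m\in\mathbb Z$ let $L^2_m$ be the space of \emph{$m$-equivariant} functions $e^{im\theta}u(r)$, so that $L^2_0$ is the space of radial functions. When $\phi\in L^2_m$, the operator $\cA$ acts on $L^2_m$ as multiplication by
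\begin{equation}\label{Vm}
V_m[\rho]:=\frac{2mA_\theta+A_\theta^2}{r^2}-\int_r^\infty(m+A_\theta)\rho\,\frac{dr'}{r'},
\qquad A_\theta:=-\frac12\int_0^r\rho\,r'dr';
\end{equation}
see \cite{LS}. For rough equivariant functions we take this as the definition of $\cA$.

Scaling leaves the $L^2$ norm invariant. Two higher exponents matter when one asks for uniqueness in $L^\infty_tH^s$ without an auxiliary norm. The current $J$ is a continuous distribution-valued function of $\phi\in H^s$ only when $s\ge\frac12$. Equivariance removes the derivative from \eqref{NLS}, but local integrability of $|\phi|^2\phi$ for all $\phi$ still requires $s\ge\frac13$.

Huh \cite{Huh} proved uniqueness for \eqref{NLS} in $L^\infty_tH^1$, and Zhao \cite{Zh} recently obtained a finite energy analogue for Manton's model. Lim \cite{Lim} proved local wellposedness in $H^1$ and identified the high-high to low interactions in $A_0$ as the obstacle to going lower with his method. At lower regularity there are the small data theory of Liu, Smith and Tataru \cite{LST} in the heat gauge and the equivariant $L^2$ theory of Liu and Smith \cite{LS}. Both obtain uniqueness in auxiliary spaces.

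\subsection{The infinite Chern-Simons-Schr\"odinger hierarchy}

Chen and Smith \cite{CS} introduced the following equations for a sequence $\Gamma=(\gamma^{(k)})_{k\ge1}$ of bosonic density matrices:
\begin{equation}\label{hier}
i\partial_t\gamma^{(k)}+\sum_{j=1}^k[\Delta_{x_j},\gamma^{(k)}]
=\sum_{j=1}^k[\cA_{x_j},\gamma^{(k)}]-g\sum_{j=1}^k\Tr_{k+1}[\delta(x_j-x_{k+1}),\gamma^{(k+1)}].
\end{equation}
The potentials in $\cA$ are generated by the density and current of $\gamma^{(1)}$, so the hierarchy is nonlinear.

A sequence is \emph{admissible} if $\Tr\gamma^{(k)}=1$ and $\gamma^{(k)}=\Tr_{k+1}\gamma^{(k+1)}$ for all $k$. By the quantum de Finetti theorem \cite{HM,LNR}, every admissible sequence, and also every weak-$*$ limit of $N$-body marginals, has the form
\begin{equation}\label{dF}
\gamma^{(k)}=\int(|\phi\rangle\langle\phi|)^{\otimes k}\,d\mu(\phi),
\end{equation}
where $\mu$ is a Borel probability measure on $L^2(\R^2)$, invariant under multiplication by constant phases. We write $\Gamma\in L^\infty_{[0,T]}\mathfrak H^s$ if each $\Gamma(t)$ has such a representation $\mu_t$ and, for some $M$,
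\[
\Tr\Big(\prod_{j=1}^k\langle\nabla_{x_j}\rangle^s\,\gamma^{(k)}(t)\prod_{j=1}^k\langle\nabla_{x_j}\rangle^s\Big)=\int\|\phi\|_{H^s}^{2k}\,d\mu_t\le M^{2k}\qquad\text{for all }k,t .
\]
Equivalently, $\|\phi\|_{H^s}\le M$ for $\mu_t$-almost every $\phi$. The sources in \eqref{fields} are now
\[
\rho=\int|\phi|^2d\mu_t,\qquad J=\int\Im(\bar\phi\nabla\phi)\,d\mu_t+A\rho .
\]
We write $\mathfrak H^s_m$ when $\gamma^{(1)}$ has range in $L^2_m$. Then $\mu_t$ is carried by $L^2_m$ and $\cA=V_m[\rho]$. The case $m=0$ is the radial hierarchy of \cite{CS}.

We call $\Gamma$ a \emph{solution} if the matrix elements of each $\gamma^{(k)}$ between tensor products of Schwartz functions satisfy the time-integrated form of \eqref{hier}. This includes the mild solutions of \cite{CS}. All terms are defined in $L^\infty\mathfrak H^{1/2}$, by Lemma \ref{fixed}. By \eqref{L1} below, they are defined in $L^\infty\mathfrak H^s_m$ as soon as the cubic term is integrable:
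\begin{equation}\label{int}
\int_0^T\!\!\int\|\phi\|_{L^3}^3\,d\mu_t\,dt<\infty .
\end{equation}
For $s\ge\frac13$ this follows from Sobolev embedding.

\subsection{Main results}

\begin{thm}[Uniqueness for the infinite hierarchy]\label{main}
Let $g\in\R$. For each initial datum, \eqref{hier} has
\begin{enumerate}
\item[(i)] at most one solution in $L^\infty_{[0,T]}\mathfrak H^{1/2}$;
\item[(ii)] at most one solution in $L^\infty_{[0,T]}\mathfrak H^s_m$ satisfying \eqref{int}, for any $m\in\mathbb Z$ and $s>0$.
\end{enumerate}
In particular, uniqueness is unconditional in $L^\infty_{[0,T]}\mathfrak H^{1/3}_m$.
\end{thm}

\begin{thm}[Uniqueness for the Chern-Simons-Schr\"odinger system]\label{main2}
Let $\phi,\psi$ be weakly continuous distributional solutions of \eqref{NLS} on $[0,T]$. Suppose that both lie in $L^\infty_tH^{1/2}$, or that both are $m$-equivariant and lie in $L^\infty_tH^s\cap L^3_{t,x}$ with $s>0$. Then
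\[
\|\phi-\psi\|_{L^\infty_tL^2}\le C\|\phi(0)-\psi(0)\|_{L^2},
\]
where $C$ depends only on $T,g,m,s$ and the bounds on the Sobolev norms.
\end{thm}

Outside these classes the nonlinearity needs an interpretation. Fix any smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
\PL:=\chi(|\nabla|/\Lambda),\qquad \cR(u):=\Sch u-\cN(u).
\]
We call $\phi$ a \emph{generalized solution} if $\cR(\PL\phi)\to0$ in distributions as $\Lambda\to\infty$. For the hierarchy we truncate each variable and require the error in the integrated equations to tend to zero. This adapts a notion of Christ \cite{Ch}, who asks for convergence along a larger class of cutoffs. In the classes of Theorem \ref{main2} we have $\cN(\PL\phi)\to\cN(\phi)$, so there the generalized solutions are exactly the distributional ones.

\begin{thm}[Nonuniqueness below the thresholds]\label{sharp}\leavevmode
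\begin{enumerate}
\item[(i)] Let $0\le s<\frac12$ and $g\in\R$. Every Schwartz function of unit $L^2$ norm is the initial datum of infinitely many generalized solutions $\phi\in C([0,1];H^s)$ with $\|\phi(t)\|_{L^2}=1$. They satisfy all the equations in \eqref{CSS} in the same limiting sense, and their tensor powers are admissible generalized solutions of \eqref{hier}.
\item[(ii)] Let $0\le s<\frac13$ and $g\ne0$. There is a nonzero radial generalized solution of \eqref{NLS} in $C([0,1];H^s)$ with zero initial datum.
\end{enumerate}
\end{thm}

The closest earlier result is the main theorem of \cite{CS}, which asserts uniqueness of admissible solutions in $L^\infty\mathfrak H^{2/3}_0$. That paper points out obstructions to treating $m\ne0$, and to lowering the regularity, by its method. For the linear Gross-Pitaevskii hierarchy see \cite{ESY,KM,CHPS}; on $\R^2$ the exponent $\frac13$ is due to Hong, Taliaferro and Xie \cite{HTX}. Ammari, Liard and Rouffort \cite{ALR} showed that a superposition principle reduces uniqueness for linear hierarchies to uniqueness for a one-particle equation.

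We begin with the idea of \cite{ALR}. Here it produces a random path driven by potentials that depend on its own law. We couple two such paths at time zero, as in Dobrushin's treatment of the Vlasov equation \cite{Do}. In the equivariant case a linear Volterra inequality then puts the paths in $L^4_{t,x}$. In the general case, the $H^{1/2}$ bound controls the quadratic variation of each dyadic piece in $L^2$, with nothing to spare. We gain a small power of the frequency by a local smoothing argument that truncates $A$ at two different scales. The interactions in $A_0$ are estimated together with $A\cdot\nabla$, because their sum is an angular derivative in the relative position of two particles.

\begin{rem}
Two questions remain open. We do not treat $s=0$ in Theorem \ref{main}(ii). Also, the solution in Theorem \ref{sharp}(ii) solves the reduced equation \eqref{NLS} but does not conserve charge. It therefore does not decide whether \eqref{int} can be dropped for \emph{admissible} radial generalized solutions when $s<\frac13$.
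\end{rem}

\begin{rem}
The arXiv version of \cite{CS} identifies the total variation distance between two de Finetti measures with the trace distance between their first marginals. Distinct measures can share a first marginal, so we avoid this step. Our proofs do not depend on \cite{CS}.
\end{rem}

\section{Proof of the Main Theorems}

In \S\S2--4, frequencies $N,\Lambda\ge1$ are dyadic, $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $u_N=P_Nu$. Mixed norms $L^qL^r$ are taken on $[0,T]\times\R^2$. A Strichartz pair satisfies $\frac1q+\frac1r=\frac12$ and $2\le r<\infty$. Implicit constants may depend on $M,g,m,s$ and on auxiliary exponents, but not on $T\le1$. The symbol $\lessapprox$ allows in addition a fixed power of $\log N$.

\subsection{Setup}

\begin{thm}[Superposition principle {\cite[Theorem 7.1]{AT}}]\label{super}
Let $\mu_t$, $0\le t\le T$, be a weakly continuous family of probability measures on $\R^\infty$, and let $c=(c_n)$ be a Borel vector field with $\int_0^T\!\int|c_n|\,d\mu_tdt<\infty$ for every $n$. Suppose that
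\begin{equation}\label{cont}
\frac{d}{dt}\int\Phi\,d\mu_t=\int\nabla\Phi\cdot c(t,\cdot)\,d\mu_t
\end{equation}
in distributions for every $C^1_b$ function $\Phi$ of finitely many coordinates. Then there is a probability measure on $C([0,T];\R^\infty)$ with time marginals $\mu_t$, carried by the coordinatewise absolutely continuous integral curves of $c$.
\end{thm}

\begin{lem}\label{paths}
Let $\Gamma$ be a solution as in Theorem \ref{main}. There is a random weakly continuous path $\phi$, with $\phi(t)$ distributed according to $\mu_t$, such that almost surely $\sup_t\|\phi(t)\|_{H^s}\le M$ and
\begin{equation}\label{path}
\Sch\phi=\cA(t)\phi-g|\phi|^2\phi .
\end{equation}
Here $\cA(t)$ is generated by $\Gamma(t)$, and $s=\frac12$ in case (i). Two solutions with the same datum have such paths $\phi,\psi$ on one probability space $\Omega$, with $\phi(0)=\psi(0)$.
\end{lem}

\begin{proof}
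Let $(e_n)$ be the Hermite basis. Let $\mathcal B$ be the closed ball of radius $M$ in $H^s$, intersected with $L^2_m$ in case (ii). The coordinates $z_n=\langle e_n,\phi\rangle$ identify $\mathcal B$, in its weak topology, with a compact subset of $\mathbb C^\infty$. The weak and norm topologies have the same Borel sets. Put
\[
c_n(t,\phi)=\langle e_n,i\Delta\phi-i\cA(t)\phi+ig|\phi|^2\phi\rangle
\]
where this is defined, and $c_n=0$ elsewhere.

If $\Phi$ is a monomial of degree $k$ in both $z$ and $\bar z$, then $\int\Phi\,d\mu_t$ is a matrix element of $\gamma^{(k)}$, and \eqref{cont} is \eqref{hier}. For every other monomial both sides of \eqref{cont} vanish by phase invariance. Polynomials are dense in $C(\mathcal B)$, so $\Gamma(t)$ determines $\mu_t$, and $t\mapsto\mu_t$ is weakly continuous. In particular $c$ is Borel. It is integrable by Lemma \ref{fixed} or \eqref{L1}. Polynomial approximation in $C^1$ on compact sets gives \eqref{cont} for all $\Phi$.

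Now apply Theorem \ref{super}. Almost every curve lies in $\mathcal B$ at rational times, hence at all times. It solves \eqref{path} because the $e_n$ span a dense subspace of the Schwartz class. For two solutions, disintegrate both path measures over the common initial law and take the product of the conditional measures.
\end{proof}

From now on $\phi,\psi$ are two such paths on a common space $\Omega$, not necessarily with the same initial value. For Theorem \ref{main2}, $\Omega$ is a single point. All estimates hold almost surely, with deterministic constants. Set
\[
w=\phi-\psi,\qquad d_0=\esssup_\Omega\|w(0)\|_{L^2},\qquad d=\esssup_\Omega\|w\|_{L^\infty L^2}.
\]
Theorems \ref{main} and \ref{main2} follow by iteration in time once we prove
\begin{equation}\label{goal}
d\lesssim d_0\qquad\text{whenever }T\le T_0(M,g,m,s).
\end{equation}

\subsection{The general case, assuming the main estimates}

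Write $\tilde u(t)=e^{-it\Delta}u(t)$. Let $Y$ be the space of right-continuous functions $u:[0,T)\to L^2$ with finite norm
\[
\|u\|_Y^2:=\|u\|_{L^\infty L^2}^2+\sup_{t_0<\dots<t_n}\sum_k\|\tilde u(t_{k+1})-\tilde u(t_k)\|_{L^2}^2 .
\]
This is the space $V^2_\Delta$ of \cite{KT,HHK}. Source terms are measured by
\[
\|G\|_{Y^*}:=\sup_{\|v\|_Y\le1}\int_0^T|\langle v,G\rangle|\,dt\le\|G\|_{L^1L^2}.
\]
The next two theorems concern paths bounded by $M$ in $H^{1/2}$, with $T\le1$. They are proved in \S\ref{sec:nl}.

\begin{thm}\label{gain}
There is an absolute constant $\beta\in(0,1)$ such that $\|\phi_N\|_Y+\|\psi_N\|_Y\lesssim N^{-4\beta}$.
\end{thm}

\begin{thm}\label{diff}
Let $D=d+\esssup_\Omega\sup_NN^{-\beta}\|w_N\|_Y$. There is an absolute constant $\nu>0$ such that
\begin{align}
d^2&\le d_0^2+CT^\nu D^2,\label{d1}\\
\|w_N\|_Y&\lesssim d+T^\nu N^{2\beta}D,\label{d2}\\
\|w_N\|_Y&\lesssim N^{\beta-\nu}D.\label{d3}
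\end{align}
\end{thm}

By Theorem \ref{gain}, $D$ is finite. By \eqref{d3} there is $N_0=N_0(M,g)$ such that $N^{-\beta}\|w_N\|_Y\le D/4$ for $N>N_0$. Using \eqref{d2} for $N\le N_0$, and then \eqref{d1}, we get
\[
D\le Cd_0+C(T^{\nu/2}+T^\nu N_0^\beta)D+\tfrac14D .
\]
For small $T$ this proves \eqref{goal}.

\subsection{The equivariant case}

By Hardy's inequalities, the operators $\rho\mapsto r^{-2}\int_0^r\rho\,r'dr'$ and $\rho\mapsto\int_r^\infty\rho\,dr'/r'$ are bounded on radial functions in $L^p(\R^2)$ for $1<p<\infty$. Also $|A_\theta|\lesssim\|\rho\|_{L^1}$. As in \cite{LS}, it follows that for densities of mass at most $M^2$,
\begin{equation}\label{hardy}
\|V_m[\rho_1]-V_m[\rho_2]\|_{L^p}\lesssim\|\rho_1-\rho_2\|_{L^p}+\|\rho_1-\rho_2\|_{L^1}\big(\|\rho_1\|_{L^p}+\|\rho_2\|_{L^p}\big).
\end{equation}
Let $f(t)=\|\phi(t)\|_{L^3}^3$. Taking $p=\frac32$, $\rho_1=\E|\phi|^2$ and $\rho_2=0$ gives
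\begin{equation}\label{L1}
\|\cA\phi-g|\phi|^2\phi\|_{L^1_x}\lesssim f+\E f .
\end{equation}

Put $\epsilon=\frac14\min(s,1)$ and $h(t)=\sup_NN^{-2\epsilon}\|\phi_N(t)\|_{L^\infty}$. Summing $\|\phi_N\|_{L^r}\lesssim N^{-2s/r}(N^{2\epsilon}h)^{1-2/r}$ for $r=3$ and $r=4$ yields
\begin{equation}\label{fh}
f(t)\lesssim h(t),\qquad\|\phi(t)\|_{L^4}^2\lesssim h(t).
\end{equation}
The kernel of $P_Ne^{it\Delta}$ is bounded by $C\min(N^2,|t|^{-1})\le CN^{2\epsilon}|t|^{\epsilon-1}$. Duhamel's formula therefore gives
\[
h(t)\le h_0(t)+C\int_0^t(t-\tau)^{\epsilon-1}(f+\E f)(\tau)\,d\tau,\qquad
h_0(t):=\sum_NN^{-2\epsilon}\|e^{it\Delta}\phi_N(0)\|_{L^\infty}.
\]
By the Bernstein and Strichartz inequalities, $\|h_0\|_{L^2_t}\lesssim\sum_NN^{-2\epsilon}(TN^2)^{\epsilon/2}\lesssim T^{\epsilon/2}$. Thus \eqref{int} implies $h\in L^1(\Omega\times[0,T])$. By \eqref{fh},
\[
h\le h_0+\mathcal Kh,\qquad \mathcal Kh(t):=C\int_0^t(t-\tau)^{\epsilon-1}(h+\E h)(\tau)\,d\tau .
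\]
The operator $\mathcal K$ is positive. For small $T$ it has norm at most $\frac12$ on both $L^1(\Omega\times[0,T])$ and $L^\infty(\Omega;L^2_t)$. Iterating in the first space gives $h\le\sum_{n\ge0}\mathcal K^nh_0$. Estimating this series in the second space gives
\[
\|\phi\|_{L^4_{t,x}}^2\lesssim\|h\|_{L^2_t}\lesssim T^{\epsilon/2}.
\]
The same holds for $\psi$, so $d_1:=d+\esssup_\Omega\|w\|_{L^4_{t,x}}$ is finite. By \eqref{hardy} with $p=2$, the two right-hand sides of \eqref{path} differ by $O(T^{\epsilon/2}d_1)$ in $L^{4/3}_{t,x}$. The Strichartz estimate gives $d_1\lesssim d_0+T^{\epsilon/2}d_1$, and \eqref{goal} follows.

\section{Estimates for the Nonlinear Part}\label{sec:nl}

This section uses the four lemmas of \S\ref{sec:multi}, whose proofs are independent of it. Define
\begin{equation}\label{Cdef}
\begin{split}
a_0(f,h)&:=2iK*(\bar f\nabla h),\\
\cC(f,h)u&:=-2i\big(K*(\bar fh)\big)\cdot\nabla u+a_0(f,h)u,\\
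Q[\rho]&:=|K*\rho|^2-2K*\big((K*\rho)\rho\big).
\end{split}
\end{equation}
Since $K$ is divergence free, convolution with $K$ annihilates gradients, and $a_0(f,f)=-2K*\Im(\bar f\nabla f)$. Let $(\phi',\psi')$ be an independent copy of $(\phi,\psi)$, and let $\E'$ be expectation over that copy. Then
\[
\cA=\E'\cC(\phi',\phi')+Q[\rho],\qquad\rho=\E'|\phi'|^2 .
\]
By Lemma \ref{fixed}, $\Sch\phi$ is bounded in $L^\infty H^{-1/2}$. Hence $\phi\in C_tL^2$, and Lemma \ref{Y}(b) gives
\begin{equation}\label{crude}
\|\phi_N\|_Y^2\lesssim N^{-1}+N^{-1/2}N^{1/2}\lesssim1 .
\end{equation}

\subsection{A gain for the magnetic Schr\"odinger equation}

Let $\rho^\Lambda=\E|\PL\phi|^2$ and $A^\Lambda=K*\rho^\Lambda$. This field is real and divergence free. Lemma \ref{fixed} and Bernstein's inequality give $|A^\Lambda|\lesssim1$ and $|\nabla A^\Lambda|\lesssim\Lambda$. We use the local smoothing norm
\[
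\|u\|_Z^2:=\sup_{y\in\R}\int_0^T\!\!\int\frac{|u|^2}{\langle x_1-y\rangle}\,dx\,dt .
\]
Since $\partial_t\phi$ is bounded in $H^{-3/2}$, the function $\rho^*=\rho^\Lambda(0)+\int_0^T|\partial_t\rho^\Lambda|\,dt$ has integral $O(\Lambda^2)$. It dominates every $\rho^\Lambda(t)$. Moreover $A^\Lambda=(P_{\le4\Lambda}K)*\rho^\Lambda$ and $|P_{\le4\Lambda}K|\lesssim\Lambda\langle x_1\rangle^{-1}$. By Cauchy-Schwarz,
\begin{equation}\label{AZ}
\int_0^T\!\!\int|A^\Lambda||u||v|\,dx\,dt\lesssim\Lambda^3\|u\|_Z\|v\|_Z .
\end{equation}

\begin{lem}\label{two}
Let $0<\delta\le1$, and let $u\in C_tL^2$ satisfy $\|u_N\|_Y\le E$ for a given $N$. Suppose that for every $\Lambda\le N^\delta$ we can write
\[
\Sch u=-2iA^\Lambda\cdot\nabla u+F_\Lambda+G_\Lambda,
\]
where $P_NF_\Lambda,P_NG_\Lambda\in L^1L^2$ and
\begin{equation}\label{hyp}
\|u_N\|_{L^\infty L^2}\big(\Lambda\|u\|_{L^\infty L^2}+\|P_NF_\Lambda\|_{L^1L^2}\big)+E\|P_NG_\Lambda\|_{Y^*}\lesssim\Lambda^{-\delta}E^2 .
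\end{equation}
Then $\|u_N\|_Y\lesssim N^{-\delta^3/24}E$.
\end{lem}

\begin{proof}
We may assume that $N$ is large. A smooth angular partition of unity splits $P_N$ into four multipliers, each supported in a rotation of
\[
\Sigma_N:=\{|\xi|\le2N,\ \xi_1\ge N/4\}.
\]
It suffices to treat the multiplier $\Pi$ supported in $\Sigma_N$. If $k$ is its kernel, then
\[
[\Pi,A^\Lambda\cdot\nabla]u(x)=\int\nabla k(x-x')\cdot\big(A^\Lambda(x')-A^\Lambda(x)\big)u(x')\,dx' .
\]
Since $\||x|\nabla k\|_{L^1}\lesssim1$, this commutator has norm $O(\Lambda)$ on $L^2$. So $v=\Pi u$ satisfies
\begin{equation}\label{veq}
\begin{gathered}
\Sch v=-2iA^\Lambda\cdot\nabla v+F+G,\\
\|v\|_{L^\infty L^2}^2+\|v\|_{L^\infty L^2}\|F\|_{L^1L^2}+E\|G\|_{Y^*}\lesssim\Lambda^{-\delta}E^2 .
\end{gathered}
\end{equation}
We use this for two values of $\Lambda$.

\emph{Step I (local smoothing).} Take $\Lambda\sim N^\delta$. Because $A^\Lambda$ is real and divergence free,
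\[
\partial_t|v|^2+2\operatorname{div}\big(\Im(\bar v\nabla v)+A^\Lambda|v|^2\big)=2\Im\big(\bar v(F+G)\big).
\]
Integrate against the weight $\eta_y$ of Lemma \ref{smooth}, for which $\partial_1\eta_y=\zeta_y^2$. The Fourier support of $\zeta_yv$ lies in $\{\xi_1\ge N/8\}$, so
\[
\int\zeta_y^2\Im(\bar v\partial_1v)\,dx=\Im\int\overline{\zeta_yv}\,\partial_1(\zeta_yv)\,dx\ge\tfrac N8\|\zeta_yv\|_{L^2}^2 .
\]
Since $|A^\Lambda|\lesssim1$, we obtain
\[
N\|\zeta_yv\|_{L^2_{t,x}}^2\lesssim\|v\|_{L^\infty L^2}^2+\|v\|_{L^\infty L^2}\|F\|_{L^1L^2}+\|\eta_yv\|_Y\|G\|_{Y^*}.
\]
Lemma \ref{smooth}, \eqref{strip} and \eqref{veq} now give $\|v\|_Z\lessapprox N^{-1/2-\delta^2/2}E$. As $Z$ is translation invariant, Bernstein's inequality holds in $Z$, and
\begin{equation}\label{vZ}
\|\nabla v\|_Z\lessapprox N^{1/2-\delta^2/2}E .
\end{equation}

\emph{Step II (quadratic variation).} Apply Lemma \ref{Y}(b) to \eqref{veq} with a general $\Lambda\le N^\delta$. The test functions there have Fourier support in $\Sigma_N$, so their $Z$ norms are $\lessapprox N^{-1/2}E$. By \eqref{AZ} and \eqref{vZ},
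\[
\|v\|_Y^2\lesssim\Lambda^{-\delta}E^2+(\log N)^C\Lambda^3N^{-\delta^2/2}E^2 .
\]
The choice $\Lambda\sim N^{\delta^2/12}$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{gain}}

By \eqref{crude} and Lemma \ref{Y}(a), $\|\phi_N\|_{L^2L^\infty}\lesssim N^\epsilon$ for every $\epsilon>0$. Interpolating with $\|\phi_N\|_{L^\infty L^2}\lesssim N^{-1/2}$ gives
\[
\|\phi_N\|_{L^2L^6}\lesssim N^{-1/7},\qquad\|\phi\|_{L^2L^{12}}\lesssim1 .
\]
We apply Lemma \ref{two} to $u=\phi$, with $G_\Lambda=0$ and
\[
F_\Lambda=-2i\operatorname{div}\big((A-A^\Lambda)\phi\big)+V\phi,\qquad V=A_0+|A|^2-g|\phi|^2 .
\]
The norm of $\rho-\rho^\Lambda$ in $L^1_t(L^1\cap L^3)$ is $O(\Lambda^{-1/7})$. By \eqref{mult}, the first term of $F_\Lambda$ is then $O(\Lambda^{-1/7})$ in $L^1H^{-1/2}$. By Lemma \ref{fixed}, $V(t)$ is bounded in $L^{2,\infty}+L^\infty\subset L^{12/7}+L^\infty$. So $V\phi$ is bounded in $L^1_t(L^{3/2}+L^2)$. Bernstein's inequality gives
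\[
\|P_NF_\Lambda\|_{L^1L^2}\lesssim N^{1/2}\Lambda^{-1/7}+N^{1/3}.
\]
Thus \eqref{hyp} holds with $\delta=\frac17$ and $E\sim1$. The same argument applies to $\psi$, and the theorem follows with $4\beta=7^{-3}/24$.\qed

Theorem \ref{gain} and Lemma \ref{Y}(a) imply
\begin{equation}\label{L2Linf}
\|\phi\|_{L^2L^\infty}+\|\psi\|_{L^2L^\infty}\lesssim T^\beta .
\end{equation}

\subsection{Proof of Theorem \ref{diff}}

Let $\rho_\psi=\E|\psi|^2$ and $w'=\phi'-\psi'$. Then
\begin{equation}\label{weq}
\Sch w=\E'\cC(\phi',\phi')w+S+R,
\end{equation}
where
\[
S=\E'\big[\cC(w',\phi')+\cC(\psi',w')\big]\psi,\qquad
R=Q[\rho]\phi-Q[\rho_\psi]\psi-g(|\phi|^2\phi-|\psi|^2\psi).
\]
Since $H^{1/2}\subset L^4$, we have $\|\rho-\rho_\psi\|_{L^\infty L^{4/3}}\lesssim d$. Hence \eqref{Q} and \eqref{L2Linf} give $\|R\|_{L^1L^2}\lesssim T^{2\beta}d$.

\emph{Step I (the cubic terms).} The other terms in \eqref{weq} contain one difference, $w$ or $w'$, and two solutions. Decompose each factor dyadically. Let $N_1$ be the frequency of the difference, let $N_2,N_3$ be the other two, and put $N_*=\max(N_2,N_3)$. After applying $P_N$, such a piece vanishes unless the two largest of $N,N_1,N_2,N_3$ are comparable. By Lemma \ref{quad} and Theorem \ref{gain}, its $Y^*$ norm is at most
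\begin{equation}\label{piece}
C_\epsilon T^\epsilon\max(N,N_1,N_*)^{2\epsilon}N_1^\beta(N_2N_3)^{-4\beta}D,\qquad0<\epsilon\le\beta/2 .
\end{equation}

Write $S=S_1+S_2$, where $S_1$ collects the pieces with $N_*\le2^{-6}N_1$. In $S_1$, fix $N_1$ and sum over $N_2,N_3$. The kernel $K$ acts on a function of frequency $\sim N_1$ and gains a factor $N_1^{-1}$, which pays for the derivative. The output also has frequency $\sim N_1$. Almost orthogonality gives, at each time,
\[
\|S_1\|_{L^2}\lesssim\|\psi\|_{L^\infty}\,\E'\big[\|w'\|_{L^2}(\|\phi'\|_{L^\infty}+\|\psi'\|_{L^\infty})\big].
\]
In $P_NS_2$ we have $N,N_1\lesssim N_*$, and we sum \eqref{piece} with $\epsilon=\beta/2$. Altogether,
\begin{equation}\label{S}
\|R+S_1\|_{L^1L^2}\lesssim T^{2\beta}d,\qquad\|P_NS_2\|_{Y^*}\lesssim T^{\beta/2}N^{-2\beta}D .
\end{equation}

Next write
\begin{equation}\label{split}
\E'\cC(\phi',\phi')w=-2iA^\Lambda\cdot\nabla w+\E'a_0(\PL\phi',\PL\phi')\,w+H_\Lambda,
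\end{equation}
where $H_\Lambda$ collects the pieces with $N_*>\Lambda$. By \eqref{basic}, the potential in the middle term is $O(\Lambda)$ in $L^\infty_{t,x}$. In $P_NH_\Lambda$ we have $N_1\lesssim N+N_*\lesssim NN_*$. Summing \eqref{piece} gives
\begin{equation}\label{H}
\|P_NH_\Lambda\|_{Y^*}\lesssim N^{\beta+2\epsilon}\Lambda^{-2\beta}D,\qquad
\|P_N\E'\cC(\phi',\phi')w\|_{Y^*}\lesssim T^{\beta/2}N^{2\beta}D,
\end{equation}
where the second sum runs over all $N_*$.

\emph{Step II (conclusion).} We have $\tilde w\in L^\infty H^{1/2}$ and $\partial_t\tilde w\in L^\infty H^{-1/2}$, so the $L^2$ energy identity is valid. The symmetric operator $\cC(\phi',\phi')$ does not contribute to it. Therefore
\[
\|w(t)\|_{L^2}^2\le d_0^2+2d\|R+S_1\|_{L^1L^2}+2\sum_{N\sim N'}\|w_{N'}\|_Y\|P_NS_2\|_{Y^*},
\]
and \eqref{S} gives \eqref{d1}. Estimate \eqref{d2} follows from Lemma \ref{Y}(b), \eqref{S} and \eqref{H}.

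For \eqref{d3}, apply Lemma \ref{two} to $u=w$ with $\delta=\beta$ and $E=N^{\beta+2\epsilon}D$. Let $G_\Lambda=S_2+H_\Lambda$, and let $F_\Lambda$ be the sum of $R+S_1$ and the middle term of \eqref{split}. For $\Lambda\le N^\beta$, the left side of \eqref{hyp} is
\[
\lesssim\Lambda D^2+\Lambda^{-2\beta}E^2\lesssim\Lambda^{-\beta}E^2 .
\]
So $\|w_N\|_Y\lesssim N^{\beta+2\epsilon-\beta^3/24}D$. We take $\epsilon=\beta^3/96$ and $\nu=\beta^3/48$.\qed

\section{Linear and multilinear estimates}\label{sec:multi}

We begin at fixed time. H\"older's inequality in Lorentz spaces, the embedding $H^{1/2}\subset L^{4,2}$ and Plancherel's theorem give
\begin{equation}\label{basic}
\|K*k\|_{L^\infty}+\|\nabla K*k\|_{L^2}\lesssim\|k\|_{L^{2,1}},\qquad\|fh\|_{L^{2,1}}\lesssim\|f\|_{H^{1/2}}\|h\|_{H^{1/2}}.
\end{equation}

\begin{lem}[Fixed time bounds]\label{fixed}
We have
\begin{equation}\label{mult}
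\|(K*k)f\|_{H^{1/2}}\lesssim\|k\|_{L^{2,1}}\|f\|_{H^{1/2}}.
\end{equation}
The maps in \eqref{Cdef} extend boundedly as $a_0:(H^{1/2})^2\to L^{2,\infty}$ and $\cC:(H^{1/2})^3\to H^{-1/2}$, and $\cC(f,f)$ is symmetric. For $\rho_1,\rho_2$ in a bounded subset of $L^{2,1}$,
\begin{equation}\label{Q}
\|Q[\rho_1]\|_{L^\infty}\lesssim1,\qquad\|Q[\rho_1]-Q[\rho_2]\|_{L^4}\lesssim\|\rho_1-\rho_2\|_{L^{4/3}}.
\end{equation}
\end{lem}

\begin{proof}
The fractional Leibniz rule \cite{GO} states that
\[
\||\nabla|^{1/2}(Bf)\|_{L^2}\lesssim\|B\|_{L^\infty}\||\nabla|^{1/2}f\|_{L^2}+\||\nabla|^{1/2}B\|_{L^4}\|f\|_{L^4}.
\]
With Sobolev embedding and \eqref{basic} this proves \eqref{mult}. The identity $\int a_0(f,h)k=-2i\int(K*k)\bar f\cdot\nabla h$ then bounds $a_0$ in $(L^{2,1})^*=L^{2,\infty}$. Together with \eqref{basic} and \eqref{mult}, this bounds $\cC$. Symmetry holds because $a_0(f,f)$ is real and $K*|f|^2$ is real and divergence free. Finally, \eqref{Q} follows from \eqref{basic} and the Hardy-Littlewood-Sobolev inequality $\|K*k\|_{L^4}\lesssim\|k\|_{L^{4/3}}$.
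\end{proof}

A \emph{step solution} is a finite sum $v=\sum_k1_{[t_k,t_{k+1})}e^{it\Delta}f_k$ over disjoint intervals. Put $[v]^2=\sum_k\|f_k\|_{L^2}^2$, so that $\|v\|_Y\le3[v]$. We recall a decomposition from \cite{KT,HHK}. If $\|u\|_Y\le1$, then
\begin{equation}\label{atoms}
u=\sum_{j\ge0}u^j,\qquad u^j\text{ a step solution with }O(4^j)\text{ steps},\qquad\|u^j\|_{L^\infty L^2}\lesssim2^{-j}.
\end{equation}
Indeed, approximate $\tilde u$ by the step function that is updated whenever $\tilde u$ has moved by $2^{-j}$. There are at most $4^j$ updates, and we take successive differences of these approximations. Note that $[u^j]\lesssim1$ and that Fourier supports are preserved.

\begin{lem}\label{Y}
\textup{(a)} For Strichartz pairs, $\|u\|_{L^qL^r}\lesssim\|u\|_Y$. If $u$ has frequencies $\lesssim N$ and $0<\epsilon\le\frac12$, then $\|u\|_{L^2L^\infty}\lesssim(TN^2)^\epsilon\|u\|_Y$.

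\textup{(b)} If $u\in C_tL^2$ and $\Sch u=F\in L^1L^2$, then $u\in Y$ and
\[
\|u\|_Y^2\le\|u\|_{L^\infty L^2}^2+\sup_v\int_0^T|\langle v,F\rangle|\,dt .
\]
Here $v$ ranges over functions with spatial Fourier support in that of $F$ such that $\|v\|_{L^\infty L^2}\le2\|u\|_{L^\infty L^2}$ and $\|v\|_Y\le3\|u\|_Y$. In particular $\|u\|_Y\lesssim\|u\|_{L^\infty L^2}+\|F\|_{Y^*}$.
\end{lem}

\begin{proof}
(a) In \eqref{atoms}, $\|u^j\|_{L^qL^r}\lesssim4^{j/q}2^{-j}$, and $q>2$. For the second bound take $r=1/\epsilon$ and use the H\"older and Bernstein inequalities.

(b) The function $\tilde u$ has bounded variation, so $u\in Y$. Given a partition, let $v$ be the step solution with $f_k=\tilde u(t_{k+1})-\tilde u(t_k)=-i\int_{t_k}^{t_{k+1}}\tilde F\,dt$. Then $\sum_k\|f_k\|_{L^2}^2\le\int|\langle v,F\rangle|\,dt$.
\end{proof}

Fix a real Schwartz function $\zeta$ on $\R$ with $|\zeta|\ge1$ on $[0,1]$ and $\hat\zeta$ supported in $[-1,1]$. Put $\zeta_y(x)=\zeta(x_1-y)$. Cutting the region $|x_1-y|\le N$ into unit strips shows that, for $N\ge2$,
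\begin{equation}\label{strip}
\|u\|_Z^2\lesssim\log N\,\sup_y\|\zeta_yu\|_{L^2_{t,x}}^2+N^{-1}\|u\|_{L^\infty L^2}^2 .
\end{equation}

\begin{lem}[Local smoothing]\label{smooth}
Let $\eta_y(x)=\int_{-\infty}^{x_1-y}\zeta^2$. If $N\ge16$ and $u\in Y$ has Fourier support in $\Sigma_N$, then
\[
\|u\|_Z\lessapprox N^{-1/2}\|u\|_Y,\qquad\sup_y\|\eta_yu\|_Y\lessapprox\|u\|_Y .
\]
The first bound needs only Fourier support in $\{\xi_1\ge N/8\}$.
\end{lem}

\begin{proof}
Normalize $\|u\|_Y=1$ and write $u=\sum_{2^j\le N}u^j+u^\flat$. Then $\|u^\flat\|_{L^\infty L^2}\lesssim N^{-1}$ and $\|u^\flat\|_Y\lessapprox1$.

If $\hat f$ is supported in $\{\xi_1\ge N/8\}$, Plancherel's theorem in $(t,x_2)$ gives $\|e^{it\Delta}f\|_{L^\infty_{x_1}L^2_{t,x_2}}\lesssim N^{-1/2}\|f\|_{L^2}$. Square summation over the steps and \eqref{strip} give $\|u^j\|_Z\lessapprox N^{-1/2}$. Since $\|u^\flat\|_Z\lesssim N^{-1}$, the first bound follows.

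If $\hat f$ is supported in $\Sigma_N$, then
\begin{equation}\label{comm}
\Sch(\eta_ye^{it\Delta}f)=\big(2\zeta_y^2\partial_1+\partial_1(\zeta_y^2)\big)e^{it\Delta}f,
\end{equation}
and the right side has Fourier support in $\{\xi_1\ge N/8\}$. By the first bound, its pairing with a test function $v$ from Lemma \ref{Y}(b) is $\lesssim N\|e^{it\Delta}f\|_Z\|v\|_Z\lessapprox\|f\|_{L^2}\|v\|_Y$. Thus $\|\eta_ye^{it\Delta}f\|_Y\lessapprox\|f\|_{L^2}$. The squared $Y$ norm is at most a constant times the sum of the squared $Y$ norms on the intervals of any partition. Hence $\|\eta_yu^j\|_Y\lessapprox[u^j]\lesssim1$.

Finally, \eqref{comm} shows that $e^{-it\Delta}\eta_ye^{it\Delta}$, restricted to frequencies in $\Sigma_N$, is Lipschitz in $t$ with constant $O(N)$. Therefore $\|\eta_yu^\flat\|_Y\lesssim\|u^\flat\|_Y+N\|u^\flat\|_{L^\infty L^2}\lessapprox1$.
\end{proof}

The last lemma combines two known facts. One is the angular form of the two-body anyon interaction; see for example \cite[Remark 1.5]{LT}. The other is the gain of angular regularity in Kato's smoothing estimate \cite{Ho,Su}, whose short proof we include.

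\begin{lem}[Bound for the cubic gauge terms]\label{quad}
If $v,f,h,u\in Y$ have frequencies $\lesssim N$ and $0<\epsilon\le1$, then
\[
\int_0^T|\langle v,\cC(f,h)u\rangle|\,dt\lesssim(TN^2)^\epsilon\|v\|_Y\|f\|_Y\|h\|_Y\|u\|_Y .
\]
\end{lem}

\begin{proof}
On $\R^2_x\times\R^2_y$ use the coordinates $z=x-y$ and $\bar x=\frac12(x+y)$, and let $\theta$ be the angle of $z$. Since $K(z)\cdot(\nabla_x-\nabla_y)=-(2\pi|z|^2)^{-1}\partial_\theta$,
\[
\langle v,\cC(f,h)u\rangle=\frac i\pi\iint\overline{v\otimes f}\;|z|^{-2}\partial_\theta(u\otimes h)\,dx\,dy .
\]
The integral converges absolutely. Put $\mathcal L=|z|^{-1}|\partial_\theta|^{1/2}$. By Parseval's identity in $\theta$, it suffices to show
\begin{equation}\label{bil}
\|\mathcal L(u\otimes h)\|_{L^2_{t,x,y}}\lesssim(T^{1/2}N)^\epsilon\|u\|_Y\|h\|_Y .
\end{equation}

A free wave on $\R^2$ with angular momentum $\ell\ne0$ has the form $e^{i\ell\theta}\int_0^\infty e^{-itk^2}J_{|\ell|}(kr)a(k)k\,dk$. By Plancherel's theorem in $t$, its squared $L^2_t(\R)$ norm is $\pi\int_0^\infty J_{|\ell|}(kr)^2|a(k)|^2k\,dk$. Integrate against $r^{-2}\,r\,dr$ and use the classical formula $\int_0^\infty J_{|\ell|}(r)^2\,dr/r=1/(2|\ell|)$. Summing over $\ell$, and using $\Delta_x+\Delta_y=2\Delta_z+\frac12\Delta_{\bar x}$, we get
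\[
\|\mathcal Le^{it(\Delta_x+\Delta_y)}\Phi\|_{L^2(\R\times\R^4)}\lesssim\|\Phi\|_{L^2}.
\]
At fixed time we also have $\|\mathcal L\Phi\|_{L^2}\le\|\nabla_z\Phi\|_{L^2}$, because $|\ell|\le\ell^2$.

Normalize $u,h$ in $Y$ and apply \eqref{atoms}. The first estimate, square summed over pairs of steps, and the second one together give
\[
\|\mathcal L(u^j\otimes h^k)\|_{L^2_{t,x,y}}\lesssim\min(1,T^{1/2}N2^{-j-k})\le(T^{1/2}N2^{-j-k})^\epsilon .
\]
Summing over $j,k$ proves \eqref{bil}.
\end{proof}

\section{Nonuniqueness below the thresholds}

In this section $T=1$ and $\Lambda\ge1$ is real. As in \cite{Ch}, we cancel the error of an approximate solution by an interaction of much higher frequencies. Let $\bR$ denote either $\cR$ or the pair $(\cR,\partial_tA-\nabla A_0-J^\perp)$. Let $\|\cdot\|_*$ be the norm of a Banach space continuously embedded in the distributions on $(0,1)\times\R^2$. Put
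\[
\res(\phi):=\limsup_{\Lambda\to\infty}\|\bR(\PL\phi)\|_* .
\]

\begin{lem}\label{iter}
Let $s\ge0$, and let $\cF\subset C([0,1];H^s)$ be a set on which $\res$ is finite. Suppose that there is a constant $C$ such that, for all $\phi\in\cF$ and $\epsilon>0$, some $\phi^+\in\cF$ satisfies
\begin{equation}\label{step}
\begin{gathered}
\|\phi^+-\phi\|_{C_tH^s}\le\epsilon,\qquad\res(\phi^+)\le\epsilon,\\
\sup_\Lambda\|\bR(\PL\phi^+)-\bR(\PL\phi)\|_*\le C\res(\phi)+\epsilon .
\end{gathered}
\end{equation}
Then the functions with $\res=0$ are dense in the closure of $\cF$.
\end{lem}

\begin{proof}
Start from any element of $\cF$ and iterate with $\epsilon_n=2^{-n}\epsilon$. The iterates $\phi^n$ converge to some $\phi^\infty$ within $\epsilon$ of the starting point. The sequence $\bR(\PL\phi^n)$ is Cauchy for $\|\cdot\|_*$, uniformly in $\Lambda$. For fixed $\Lambda$ its distributional limit is $\bR(\PL\phi^\infty)$. Hence $\res(\phi^\infty)\lesssim\epsilon_n$ for every $n$.
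\end{proof}

\subsection{Proof of Theorem \ref{sharp}(i)}

Let $\bR$ be the pair, and let $\|\cdot\|_*$ be the norm of $L^1_tW^{-4,\infty}$, where $W^{-4,\infty}=(W^{4,1})^*$. Let $\cF$ consist of the smooth Schwartz-valued paths of unit $L^2$ norm with the given datum. By Lemma \ref{fixed}, $\bR$ is Lipschitz on bounded subsets of $C^1_tH^{1/2}$. In particular $\res(\phi)=\|\bR(\phi)\|_*$ on $\cF$.

Fix $\phi\in\cF$ and $\epsilon>0$. Both components of $\bR(\phi)$ lie in $L^2_{t,x}$; for $\partial_tA$ this uses $\int\partial_t\rho\,dx=0$. The second component is divergence free by \eqref{fields}. So there are $F,h\in C_c^\infty((0,1)\times\R^2)$, with $h$ real, such that
\[
\|\bR(\phi)-(F,\nabla^\perp h)\|_*<\epsilon/4 .
\]
Choose a real test function $\varphi_1$ equal to $1$ on the support of $F$, and set
\[
u=\frac{\phi+\lambda^{-1}F\cos\lambda x_1}{\|\phi+\lambda^{-1}F\cos\lambda x_1\|_{L^2_x}},\qquad W=2\lambda\varphi_1\cos\lambda x_1 .
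\]
As $\lambda\to\infty$, we have $u\to\phi$ in $C^1_tH^{1/2}$ and $\|Wu-F\|_*\to0$. Fix $\lambda$ so large that $\|u-\phi\|_{C_tH^s}$, $\|Wu-F\|_*$ and $\sup_\Lambda\|\bR(\PL u)-\bR(\PL\phi)\|_*$ are all less than $\epsilon/4$.

We now add waves carrying the current $\mathbf j=\nabla^\perp W+\nabla h$, for which
\[
-2K*\mathbf j=W,\qquad\nabla W+\mathbf j^\perp=\nabla^\perp h .
\]
Let $\varphi_2$ be a real test function equal to $1$ on the support of $\mathbf j$, and let $C_0>\|\mathbf j\|_{L^\infty}$. For the four unit coordinate vectors $\omega=\pm\mathbf e_k$ put $\alpha_\omega=\varphi_2(C_0\pm\frac12\mathbf j_k)^{1/2}$, so that $\sum_\omega\omega\alpha_\omega^2=\mathbf j$. Define
\[
b=N^{-1/2}\sum_\omega\alpha_\omega e^{iN\omega\cdot x},\qquad\phi^+=\frac{u+b}{\|u+b\|_{L^2_x}}\in\cF .
\]
All limits below are as $N\to\infty$ and are uniform in $\Lambda$. The function $b$ is bounded in $C^1_tH^{1/2}$ and tends to zero in $C^1_tH^s$. Put $v=\PL u$ and $\vartheta=\chi(N/\Lambda)$. Since $|\chi(|N\omega+\xi|/\Lambda)-\vartheta|\lesssim|\xi|/N$,
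\[
\PL\phi^+-(v+\vartheta b)\to0\quad\text{in }C^1_tH^{1/2}.
\]

Compare $v+\vartheta b$ with $v$. The functions $b$ and $\partial_tb$ have fixed compact support and tend to zero uniformly. So the changes in $\rho$, $A$, $\partial_tA$ and $Q[\rho]$ tend to zero uniformly. The change in $\Im(\bar v\nabla v)$ is
\[
\vartheta^2\mathbf j+\vartheta\nabla\Im(\bar vb)+\vartheta^2\sum_{\omega\ne\omega'}\omega\,\alpha_\omega\alpha_{\omega'}\cos\big(N(\omega-\omega')\cdot x\big)+O(N^{-1/2}),
\]
with fixed compact support. All terms but the first tend to zero in $\|\cdot\|_*$. Convolution with $K$ annihilates the second term, and sends the last two to zero uniformly. Thus $A_0$ changes by $\vartheta^2W+o(1)$ in $L^\infty$. Write $A\cdot\nabla v=\operatorname{div}(Av)$, and note that $\vartheta(v-u)\to0$ because $\vartheta=0$ for $\Lambda\le N/2$. We conclude that
\[
\big\|\bR(\PL\phi^+)-\bR(\PL u)+\vartheta^2(Wu,\nabla^\perp h)\big\|_*\to0 .
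\]
For large $N$, therefore,
\[
\sup_\Lambda\big\|\bR(\PL\phi^+)-\bR(\PL\phi)+\vartheta^2\bR(\phi)\big\|_*\le\epsilon .
\]
Since $0\le\vartheta\le1$, and $\vartheta=1$ for $\Lambda\ge N$, this proves \eqref{step}.

Lemma \ref{iter} gives infinitely many generalized solutions of unit norm with the given datum. The last equation of \eqref{CSS} holds by \eqref{fields}. Since $\cR(\PL\phi)\to0$ in $L^1_tW^{-4,\infty}$, the product rule gives the assertion about tensor powers.\qed

\subsection{Proof of Theorem \ref{sharp}(ii)}

Now $\bR=\cR$, and $\|\cdot\|_*$ is the norm of $H^{-4}((0,1)\times\R^2)$. For smooth radial $u$ we have $\cC(u,u)u=0$. So in this subsection
\[
\cN(u)=Q[|u|^2]u-g|u|^2u .
\]
Fix $\sigma$ with $\max(s,\frac16)<\sigma<\frac13$. For a translation invariant space $B$ put
\[
\|u\|_{B^\sigma}=\|u\|_B+\sup_{y\ne0}|y|^{-\sigma}\|u(t,x+y)-u(t,x)\|_B .
\]
Let $X$ be the radial part of $(C_tL^2\cap L^3L^6)^\sigma$. By the Sobolev and Bernstein inequalities, $X$ contains the radial part of $C_tH^{\sigma+2/3}$, and $X\subset C_tH^s\cap L^3L^{12}$. Let $\cI F$ solve $\Sch u=F$ with zero datum. Let $\cF$ be the set of $\phi\in X$ with $\phi(0)=0$ and
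\begin{equation}\label{forced}
\Sch\phi=\cN(\phi)+c(t)\delta_0\qquad\text{for some }c\in C_c^\infty(0,1),
\end{equation}
where $\delta_0$ is the Dirac mass at $x=0$.

\emph{Step I (two estimates).} To bound $\cI$ of a multilinear term in $X$, we let the finite difference fall on one factor at a time and pair with a test function in a Strichartz space. The resulting forms obey
\begin{equation}\label{forms}
\Big|\int u_1u_2u_3u_4\Big|\le\prod_{j=1}^4\|u_j\|_{L^{r_j}},\qquad
\Big|\int(K*(u_1u_2))\cdot(K*(u_3u_4))\,u_5u_6\Big|\lesssim\prod_{j=1}^6\|u_j\|_{L^{r_j}}.
\end{equation}
The first requires $\sum1/r_j=1$. The second, by Hardy-Littlewood-Sobolev, holds if $\sum1/r_j=2$ and $\frac12<1/r_j+1/r_k<1$ for $j\ne k$.

Take all $r_j=4$ in the first and all $r_j=3$ in the second. This shows that $\cI\cN$ is a bounded polynomial map on $X$. On a subinterval $I$, we have $\|u_N\|_{L^4L^4\cap L^6L^3}\lesssim\min(N^{-\sigma},|I|^{1/6}N^{1/2})\|u\|_X$. So each factor not carrying the difference gains a positive power of $|I|$. Thus $\cI\cN$ has Lipschitz constant at most $\frac14$ on a given ball, once $|I|$ is small in terms of its radius. The same bounds show that $\res(\phi)=\|c\delta_0\|_*$ for $\phi\in\cF$.

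Next let $a\in C_c^\infty(0,1)$, let $j\ge0$ be an integer, and let $H$ be a finite radial measure with finite second moment. If $j=0$, assume that $H$ has total mass zero. We claim that
\begin{equation}\label{osc}
\big\|\cI\big(a(t)e^{ij\lambda^2t}\lambda^2H(\lambda x)\big)\big\|_X\lesssim\lambda^{\sigma-1/3},\qquad\lambda\ge1 .
\end{equation}
Indeed, $U=(\Delta-j)^{-1}H$ satisfies $|\hat U|\lesssim\langle\xi\rangle^{-2}$, so $\|U(\lambda\cdot)\|_{H^{\sigma+2/3}}\lesssim\lambda^{\sigma-1/3}$. The function in \eqref{osc} equals
\[
ae^{ij\lambda^2t}U(\lambda x)-\cI\big(i\dot ae^{ij\lambda^2t}U(\lambda x)\big),
\]
which proves the claim. Taking $\lambda=j=1$ and $a=ce^{-it}$ shows that $\cI(c\delta_0)\in X$. A contraction with small $c\ne0$ now produces a nonzero element of $\cF$.

\emph{Step II (the perturbation).} Fix $\phi\in\cF$ with source $c$. For $j=1,2$ let $G_j=(j-\Delta)^{-1}\delta_0$. These functions are positive, decay exponentially, and lie in $H^{\sigma+2/3}$. Choose $a_1\in C_c^\infty(0,1)$ equal to $1$ on the support of $c$, define $a_2$ by $g\bar a_2\int G_1^2G_2=-c$, and set
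\[
b=\lambda^{2/3}\sum_{j=1}^2a_j(t)e^{ij\lambda^2t}G_j(\lambda x),\qquad
c^+=-\lambda^{2/3}\sum_{j=1}^2a_j(t)e^{ij\lambda^2t}.
\]
Limits are now as $\lambda\to\infty$. We have $b\in X$ and $b\to0$ in $C_tH^s$. For $2\le r\le6$,
\begin{equation}\label{b}
\|b\|_{L^\infty L^r}+\lambda^{-\sigma}\|b\|_{(L^\infty L^r)^\sigma}\lesssim\lambda^{2/3-2/r}.
\end{equation}
Moreover $\Sch b=c^+\delta_0+e$, where $e$ is obtained from $b$ by replacing $a_j$ with $i\dot a_j$. So $\cI e\to0$ in $X$.

The terms of $|b|^2b$ carry phases $e^{ij\lambda^2t}$ with $0\le j\le3$. The only one with $j=0$ is $a_1^2\bar a_2\lambda^2(G_1^2G_2)(\lambda x)$, whose spatial integral is $-c/g$. Hence \eqref{osc} gives
\[
w_0:=-\cI\big(g|b|^2b+c\delta_0+e\big)\to0\quad\text{in }X .
\]

\emph{Step III (the remaining interactions).} Let $\mathcal E(u)=\cN(u+b)-\cN(u)+g|b|^2b$. We claim that $\cI\mathcal E$ and its Lipschitz constant tend to zero on bounded subsets of $X$. Each term of $\mathcal E$ contains $k\ge1$ copies of $b$. We apply \eqref{forms} and \eqref{b} as follows.
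\begin{itemize}
\item \emph{Cubic, $k=1$.} Put $b$ in $L^\infty L^2$ and the other three functions in $L^3L^6$. The bound is $O(\lambda^{\sigma-1/3})$.
\item \emph{Cubic, $k=2$.} Put the test function in $L^{12/5}L^{12}$. If the difference falls on $u$, put it in $L^3L^6$ and $b$ in $L^\infty L^{8/3}$, which gives $O(\lambda^{-1/6})$. Otherwise put $u$ in $L^3L^{12}$ and $b$ in $L^\infty L^{12/5}$, which gives $O(\lambda^{\sigma-1/3})$.
\item \emph{Quintic, $1\le k\le5$.} Fix $\alpha\in(\frac\sigma2,\frac16)$. Put $b$ in $L^\infty L^r$ with $\frac1r=\frac13+\frac\alpha k$. Put the other $6-k$ functions in the Strichartz space with $\frac1r=\frac13-\frac\alpha{6-k}>\frac16$. Any two spatial reciprocals sum to a number within $\alpha$ of $\frac23$. The time reciprocals sum to $\frac{6-k}6+\alpha<1$. The bound is $O(\lambda^{\sigma-2\alpha})$.
\end{itemize}
This proves the claim, and the same bounds hold on subintervals. Consider the equation
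\[
w=w_0+\cI\big[\cN(\phi+w)-\cN(\phi)+\mathcal E(\phi+w)\big].
\]
By Step I, for large $\lambda$ it can be solved by contraction on consecutive intervals, whose number depends only on $\|\phi\|_X$ and $g$. The solution tends to zero in $X$. By construction $\phi^+=\phi+b+w$ satisfies \eqref{forced} with source $c^+$, and $\phi^+\to\phi$ in $C_tH^s$.

\emph{Step IV (the residual).} An integration by parts in $t$ gives $\res(\phi^+)=\|c^+\delta_0\|_*\lesssim\lambda^{-4/3}$. The function $\PL b$ also satisfies \eqref{b}. So the estimates of Steps I and III give, uniformly in $\Lambda$,
\[
\big\|\cR(\PL\phi^+)-\cR(\PL\phi)-g|\PL b|^2\PL b\big\|_*\to0 .
\]
Expand the cubic term. Its spatial profiles are bounded in $L^1$, so the terms that oscillate in time are $O(\lambda^{-2})$ in $\|\cdot\|_*$. The remaining term is $c(t)k(x)$, where $\|k\|_{L^1}\le C$ with $C$ depending only on $\chi$. By translation invariance, $\|ck\|_*\le C\|c\delta_0\|_*=C\res(\phi)$.

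Thus \eqref{step} holds for large $\lambda$. Lemma \ref{iter}, applied near a nonzero element of $\cF$, completes the proof.\qed

\end{document}
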